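\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tX}{\tilde X}
\newcommand{\tC}{\tilde{\mathbb C}^2}
\newcommand{\om}{\omega}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title{A Hardy Inequality and the Existence of Scalar-Flat K\"ahler Metrics on Blown-up Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\subsection{Motivation}

A K\"ahler metric on a complex surface is scalar-flat exactly when it is anti-self-dual. The search for such metrics therefore belongs both to Calabi's program and to four-dimensional conformal geometry. LeBrun and Singer \cite{LS} discovered that, on a compact surface with large fundamental group, blowing up enough points removes every obstruction beyond the total scalar curvature. Their proof starts from LeBrun's circle-invariant metrics \cite{L2}, deforms the associated twistor spaces, and computes the Futaki invariant to show that the deformations are unobstructed. Kim, LeBrun and Pontecorvo \cite{KLP} later extended the result to ruled surfaces of every genus.

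The shortest route to the LeBrun--Singer theorem that we have found in the literature goes through gluing. The surfaces in question are birational to flat $\CP_1$-bundles, which carry obvious scalar-flat K\"ahler metrics \cite{BB}. So it is enough to know that such metrics persist under blowing up when $c_1\neq0$ and there are no holomorphic vector fields. Results of this kind were proved with twistors by Kim and Pontecorvo \cite{KP}, and analytically by Rollin and Singer \cite{RS} (following \cite{KS}) and by Arezzo and Pacard \cite{AP}.

All the difficulty then lies in the gluing theorem. Even in Sz\'ekelyhidi's streamlined treatment \cite{Sz1,Sz2}, its proof rests on the theory of a fourth-order operator in weighted H\"older spaces on two non-compact manifolds. Surfaces are the delicate case: the bound obtained for the inverse operator degenerates as the exceptional curve shrinks, and the approximate solution has to be refined using a Green's function; see also \cite{Br}. (Sj\"ostr\"om Dyrefelt \cite{SD} has recently produced constant scalar curvature metrics on blow-ups of all projective surfaces without gluing. That argument uses the Chen--Cheng existence theorem, and the scalar curvature it gives is negative.)

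The purpose of this article is to give a short and complete proof which needs none of this machinery. It rests on the following observation: {\em for a vector field $\xi$, the density $|\db\xi|^2\,d\mu$ increases with the metric.} The standard K\"ahler forms on a blow-up dominate half of the original form. The $\db$-estimate of the original surface therefore passes directly to the blow-up, where it becomes a Hardy inequality whose constant is independent of the size of the exceptional curve. This inverts the linearized equation with no loss, and the non-linear equation can then be solved in an ordinary Sobolev space. No weighted Fredholm theory, indicial roots, or Green's function asymptotics are involved.

\subsection{Outline}

Here is the result to be proved. It is the theorem of \cite{LS}, with the meaning of ``sufficiently many points'' spelled out.

\begin{main}
Let $M$ be a compact complex surface carrying a K\"ahler metric of total scalar curvature zero, and assume that no finite-index subgroup of $\pi_1(M)$ is Abelian. Then there are distinct points $p_1,\dots,p_m\in M$ such that the blow-up of $M$ at these points admits a scalar-flat K\"ahler metric. So does every surface obtained from it by further blow-ups.
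\end{main}

\noindent The rest of \S1 recalls standard facts. The argument then runs as follows.

\begin{description}
\item[\S\ref{approx}] We write down approximate solutions on a one-point blow-up.
\item[\S\ref{hardy}] We prove the Hardy inequality, and deduce that the linearized equation is uniformly coercive.
\item[\S\ref{solve}] We obtain exact solutions from the contraction principle.
\item[\S\ref{ruled}] We show that a blow-up of $M$ is also a blow-up of one explicit flat $\CP_1$-bundle, and conclude by induction.
\end{description}

\noindent What is offered as new is the analysis in \S\ref{blow}. The blow-up theorem it establishes is a known one \cite{KP,RS,AP}, and the geometry of \S\ref{ruled} is classical. Several other ingredients are borrowed. The curvature of the K\"ahler forms in \S\ref{approx} was studied by Hitchin \cite{H}, and their local model is the Burns metric \cite{L1}. The density argument of Lemma~\ref{dense} is a soft substitute for the Green's function correction of \cite{Sz1}. Working in Sobolev spaces of a large metric, and bounding the linearization by a Poincar\'e-type inequality for $\db$ on vector fields, is a strategy used by Fine \cite{F} for fibred surfaces.

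\subsection{Notation and Conventions}

Surfaces are connected, and vector fields are of type $(1,0)$. For a K\"ahler form $\om=ig_{j\bar k}\,dz^j\wedge d\bar z^k$ we write $d\mu=\om^2/2$ for the volume form and $\rho=-\ddb\log\det(g_{j\bar k})$ for the Ricci form. The trace of a $(1,1)$-form is defined by $\alpha\wedge\om=(\Lambda\alpha)\,d\mu$. We set $s=\Lambda\rho$, which is half the Riemannian scalar curvature. Real $(1,1)$-forms satisfy
\begin{equation}\label{wedge}
\alpha\wedge\alpha'=\bigl(\Lambda\alpha\,\Lambda\alpha'-(\alpha,\alpha')\bigr)\,d\mu .
\end{equation}
Our Laplacian is $\Delta=-(\db\db^*+\db^*\db)$. It commutes with $\ddb$, and equals $\Lambda\ddb$ on functions. The Sobolev norms are $\|\alpha\|_{H^k}^2=\sum_{j\le k}\int|\nabla^j\alpha|^2d\mu$.

A {\em ruled surface} over a compact curve $\Sigma$ is an iterated blow-up of the bundle $\PP(V)$ of lines in a rank-2 holomorphic vector bundle $V\to\Sigma$.

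\subsection{Admissible K\"ahler Classes}

On a compact K\"ahler surface,
\[
\int s\,d\mu=\int\rho\wedge\om=2\pi\,c_1\cdot[\om].
\]
As in \cite{LS}, a K\"ahler class is called {\em admissible} if this number is zero. The following observation goes back to Yau \cite{Y}.

\begin{propn}\label{yau}
If a compact complex surface $M$ has an admissible K\"ahler class, and $\pi_1(M)$ has no Abelian subgroup of finite index, then $M$ is ruled over a curve of genus at least $2$.
\end{propn}

\begin{proof}
We use two facts from the Enriques--Kodaira classification \cite[Ch.~VI]{BPV} about a compact K\"ahler surface with canonical bundle $\kappa$. If a positive power of $\kappa$ is trivial, the surface is finitely covered by a torus or a K3 surface. If no positive power of $\kappa$ has a non-zero section, the surface is ruled or is $\CP_2$.

The divisor of a non-zero section of $\kappa^\ell$, $\ell>0$, would have area $-\ell\,c_1\cdot[\om]=0$, and so would be empty. Then $\kappa^\ell$ would be trivial, which the hypothesis on $\pi_1$ forbids. That hypothesis also excludes $\CP_2$. So $M$ is ruled over a curve $\Sigma$, and since $\pi_1(\Sigma)=\pi_1(M)$ is not Abelian, the genus is at least $2$.
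\end{proof}

\subsection{Vector Fields and Scalar Curvature}

We next recall how the scalar curvature varies in a K\"ahler class; cf.\ \cite{LSim}. For a real function $u$ on a compact K\"ahler surface, define
\[
(Lu)\,d\mu=(\Delta^2u)\,d\mu-\rho\wedge\ddb u,\qquad q(u)=\int u\,Lu\,d\mu .
\]
The operator $L$ is elliptic and formally self-adjoint, and it kills constants. For a real $(1,1)$-form $\alpha$ with $\om+\alpha>0$, define
\[
F(\alpha)=\log\frac{(\om+\alpha)^2}{\om^2}=\log\Bigl(1+\Lambda\alpha+\frac{\alpha^2}{\om^2}\Bigr),
\qquad Q(\alpha)=F(\alpha)(\om+\alpha)-(\Lambda\alpha)\,\om .
\]
For small $\alpha$, the form $Q(\alpha)$ is a universal convergent power series in $\alpha$, with parallel coefficients and no constant or linear term. It involves no derivatives of $\alpha$.

\begin{lemma}
Let $\alpha=\ddb u$ and $\xi=g^{j\bar k}u_{\bar k}\,\partial/\partial z^j$. Then
\begin{align}
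\int|\alpha|^2d\mu&=\int\bigl(|\db\xi|^2+\Ric(\xi,\bar\xi)\bigr)\,d\mu,\label{boch}\\
q(u)&=\int\bigl(|\db\xi|^2+s|\xi|^2\bigr)\,d\mu.\label{quad}
\end{align}
If $\om'=\om+\alpha$ is positive, its Ricci form $\rho'$ satisfies
\begin{equation}\label{expand}
\rho'\wedge\om'=\rho\wedge\om-(Lu)\,d\mu-\ddb Q(\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Since $\int\alpha^2=0$, (\ref{wedge}) gives $\int|\alpha|^2d\mu=\int(\Delta u)^2d\mu$. So (\ref{boch}) is Bochner's formula, obtained by integrating $|\db\xi|^2$ by parts and commuting two derivatives. By Stokes' theorem and (\ref{wedge}),
\[
-\int u\,\rho\wedge\ddb u=\int\rho\wedge i\partial u\wedge\db u=\int\bigl(s|\xi|^2-\Ric(\xi,\bar\xi)\bigr)\,d\mu ,
\]
and adding (\ref{boch}) gives (\ref{quad}). Finally, $\rho'=\rho-\ddb F(\alpha)$ and $\om'$ is closed, so
$\rho'\wedge\om'=\rho\wedge\om+\rho\wedge\alpha-\ddb(F(\alpha)\om')$.
Substituting $F(\alpha)\om'=(\Delta u)\om+Q(\alpha)$ yields (\ref{expand}).
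\end{proof}

\subsection{Standard Estimates}\label{standard}

Apart from elliptic regularity and the Fredholm alternative on a compact manifold, we need only the following textbook facts.

\begin{description}
\item[(A)] Let $K$ be a compact subset of a K\"ahler surface, and suppose that no non-zero holomorphic vector field is supported in $K$. Then $\|\xi\|_{H^1}\le C\|\db\xi\|_{L^2}$ for all $H^1$ vector fields supported in $K$. This follows from G\aa rding's inequality and Rellich's lemma.

\item[(B)] On a fixed compact Riemannian 4-manifold, with $r$ comparable to the distance from a point, one has the Hardy and Sobolev--Poincar\'e inequalities
\[
\|\xi/r\|_{L^2}\le C\|\xi\|_{H^1},\qquad \inf_{c\in\mathbb R}\|u-c\|_{L^4}\le C\|du\|_{L^2}.
\]

\item[(C)] A sequence of compact K\"ahler surfaces has {\em bounded geometry} if each point is the center of a {\em uniform chart}. By this we mean a holomorphic coordinate ball of fixed radius in which $(g_{j\bar k})$, its inverse, and its derivatives of each order are bounded independently of the point and the surface. For such a sequence, the estimates
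\begin{gather*}
\|\alpha\|_{C^0}\le C\|\alpha\|_{H^4},\qquad
\|\alpha\otimes\alpha'\|_{H^4}\le C\|\alpha\|_{H^4}\|\alpha'\|_{H^4},\\
\|\alpha\|_{H^2}^2\le C\|\alpha\|_{H^4}\|\alpha\|_{L^2},\qquad
\|\alpha\|_{H^4}\le C\bigl(\|\Delta^2\alpha\|_{L^2}+\|\alpha\|_{L^2}\bigr)
\end{gather*}
hold with a single constant $C$. One sums the local estimates over a cover of bounded multiplicity by uniform charts, so no bound on the volume is required.
\end{description}

\section{Blow-ups of Scalar-Flat K\"ahler Surfaces}\label{blow}

Throughout this section, $(X,\om)$ is a compact scalar-flat K\"ahler surface with $c_1^{\mathbb R}(X)\ne0$ and with no non-zero holomorphic vector field. We let $\tX$ be its blow-up at a point $p$, with exceptional curve $E$. We identify $\tX-E$ with $X-\{p\}$ and omit pull-backs from the notation. The symbol $d\mu$ now always denotes the volume form of this $\om$.

\subsection{Approximate Solutions}\label{approx}

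Let $\tC$ be the blow-up of $\mathbb C^2$ at the origin. The form $\sigma=\ddb\log|z|^2$ extends to $\tC$ as the pull-back of the Fubini--Study form of $\CP_1$. For $t>0$, the {\em Burns metric} is the K\"ahler form
\[
\eta_t=\ddb|z|^2+t\sigma
\]
on $\tC$. To check that it is scalar-flat, put $x=|z|^2$, and recall that $\ddb h(x)$ has eigenvalues $h'$ and $(xh')'$ relative to the Euclidean form. Those of $\eta_t$ are $1+t/x$ and $1$. Those of its Ricci form $-\ddb\log(1+t/x)$ are then $t/(x(x+t))$ and $-t/(x+t)^2$, and the trace with respect to $\eta_t$ is zero.

After multiplying $\om$ by a constant, we may choose holomorphic coordinates $z$ centered at $p$, defined for $|z|<3$, in which $g_{j\bar k}=\delta_{jk}+O(|z|^2)$. Let $\chi$ be a cut-off function supported in this ball and equal to $1$ for $|z|\le2$. Let $r=\min(|z|,1)$, extended by $1$ to the rest of $X$. Given a smooth closed real $(1,1)$-form $\beta$ on $X$, and $0<t<1/4$, define on $\tX$
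\[
\gamma=\ddb(\chi\log|z|^2)+\beta,\qquad \om_t=\om+t\gamma,\qquad \lambda=\sqrt{t+r^2}.
\]
Here $\gamma$ is extended smoothly across $E$, so that $\om_t=\om+t\beta+t\sigma$ for $|z|\le2$. Once $t$ and $t\beta$ are small, $\om_t$ is therefore K\"ahler and
\begin{equation}\label{compare}
\om_t\ge\tfrac12\om\ \text{ everywhere},\qquad
\om_t\asymp\eta_t\ \text{ for }|z|\le2,\qquad
\om_t\asymp\om\ \text{ for }r^2\ge t,
\end{equation}
where $\asymp$ means equivalence with constants independent of $t$ and $\beta$. Quantities computed with $\om_t$ carry the subscript $t$.

The function $\lambda$ is the natural length scale of $\om_t$. Given a point with $|z|\le1$, freeze $\lambda$ at its value there, and put $w=z/\lambda$ and $\tau=t/\lambda^2$. Then
\begin{equation}\label{dilate}
\lambda^{-2}\om_t=\Omega_{\lambda,\tau}:=i\bigl[g_{j\bar k}(\lambda w)+\tau\lambda^2\beta_{j\bar k}(\lambda w)\bigr]dw^j\wedge d\bar w^k+\tau\sigma ,
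\end{equation}
and the given point satisfies $|w|^2+\tau=1$.

\begin{lemma}\label{error}
For fixed $\beta$ and $k\geq 0$, there is a constant $C$ such that $|\nabla^ks_t|_t\le Ct\lambda^{-2-k}$ for all small $t$.
\end{lemma}

\begin{proof}
Regard $\lambda$ and $\tau$ in (\ref{dilate}) as independent parameters. For a small fixed $\lambda_0>0$, the form $\Omega_{\lambda,\tau}$ is smooth in $(\lambda,\tau,w)$ and positive near the compact set
\[
K=\{0\le\lambda\le\lambda_0,\ \tau\ge0,\ |w|^2+\tau=1\}\subset\mathbb R^2\times\tC .
\]
So the $k$-th covariant derivative $T$ of its scalar curvature is smooth near $K$. Since $\om$ is scalar-flat, $T$ vanishes when $\tau=0$. Since $\Omega_{\lambda,\tau}=\eta_\tau+O(\lambda^2)$ and $\eta_\tau$ is scalar-flat, both $T$ and $\partial T/\partial\lambda$ vanish when $\lambda=0$. Now $K$ is the product of $[0,\lambda_0]$ with the blown-up unit ball, and $\tau$ is a defining function for the boundary of that ball. By Taylor's theorem, $|T|\le C\lambda^2\tau=Ct$ on $K$. As $|\nabla^ks_t|_t=\lambda^{-2-k}|T|$, this proves the claim where $\lambda\le\lambda_0$.

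For small $t$, the remaining points lie in the fixed compact set $r\ge\lambda_0/2$. There $s_t$ is smooth in $t$ and vanishes at $t=0$.
\end{proof}

We now use the freedom in $\beta$ to reduce the error further. Define functions $f_t$ on $X-\{p\}$ by
\[
f_t\,d\mu=t^{-1}\rho_t\wedge\om_t .
\]

\begin{lemma}\label{dense}
Given $\varepsilon>0$, one can choose $\beta$ so that, for all small $t$, the class $[\om_t]$ is admissible and $\|f_t\|_{L^{4/3}(X,\om)}<\varepsilon$.
\end{lemma}

\begin{proof}
The Ricci form $\rho$ of $\om$ is trace-free and not identically zero, so $c_1(X)\cdot[\rho]\ne0$ by (\ref{wedge}). A class pulled back from $X$ has the same pairing with $c_1(\tX)$ as with $c_1(X)$. Taking $\beta$ to be a suitable multiple of $\rho$, we thus get $c_1(\tX)\cdot[\gamma]=0$. Then $[\om_t]$ is admissible, which is to say that $\int f_t\,d\mu=0$.

By (\ref{compare}) we have $d\mu_t\le C\lambda^2r^{-2}d\mu$, so Lemma~\ref{error} gives $|f_t|\le Cr^{-2}$. This bound lies in $L^{4/3}(X)$. Away from $p$, the functions $f_t$ converge as $t\to0$ to the function $f_0$ given by $f_0\,d\mu=\frac{d}{dt}\big|_{t=0}\,\rho_t\wedge\om_t$. By dominated convergence, $f_t\to f_0$ in $L^{4/3}$, and $\int f_0\,d\mu=0$.

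All of this remains true if we add $\ddb\phi$ to $\beta$, with $\phi\in C^\infty(X)$. Since $f_0$ is linear in $\gamma$, (\ref{expand}) shows that this replaces $f_0$ by $f_0-L\phi$, where $L$ is the operator of $(X,\om)$. By (\ref{quad}) and the absence of holomorphic vector fields, the kernel of $L$ consists of the constants. So $L\phi$ can be any smooth function of integral zero. Such functions approximate $f_0$ in $L^{4/3}$, and we choose $\phi$ with $\|f_0-L\phi\|_{L^{4/3}}<\varepsilon$.
\end{proof}

For each positive integer $n$, choose $\beta=\beta_n$ as in Lemma~\ref{dense} with $\varepsilon=1/n$. Then choose $t=t_n<1/n$ so small that $[\om_t]$ is an admissible K\"ahler class and
\begin{equation}\label{choice}
\|t\beta\|_{C^n(X)}\le\frac1n,\qquad \|f_t\|_{L^{4/3}}\le\frac1n,\qquad
|\nabla^ks_t|_t\le t^{3/4}\lambda^{-2-k}\quad(k=0,1,2).
\end{equation}
In the last inequality, a factor $t^{1/4}$ has absorbed the constant of Lemma~\ref{error}. {\em From now on $\om_t$ denotes the $n$-th term of this sequence, $n$ is large, and all constants are independent of $n$.}

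\begin{lemma}\label{geometry}
We have $|\rho_t|_t\le C\lambda^{-2}$, and the rescaled metrics $t^{-1}\om_t$ have bounded geometry.
\end{lemma}

\begin{proof}
We claim that every point $x$ is the center of a uniform chart for the metric $\lambda(x)^{-2}\om_t$. Where $r=1$ this is clear, since there $\om_t\to\om$ smoothly. Elsewhere use (\ref{dilate}). For $|w|\le\sqrt2$, the matrix in brackets is uniformly positive and has uniformly bounded derivatives, because $t\beta\to0$ smoothly. Moreover, the pair $(\tau,w(x))$ stays in a compact set on which $\eta_\tau$ is positive. This proves the claim.

The bound on $\rho_t$ follows by scaling. Since $t\le\lambda(x)^2$, dilating these charts by the factor $\lambda(x)/\sqrt t\geq1$ gives uniform charts for $t^{-1}\om_t$.
\end{proof}

\subsection{The Hardy Inequality}\label{hardy}

The next estimate is the heart of the proof.

\begin{propn}\label{key}
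Every smooth vector field $\xi$ on $\tX$ satisfies
\[
\int\lambda^{-2}|\xi|_t^2\,d\mu_t\le C\int|\db\xi|_t^2\,d\mu_t .
\]
\end{propn}

\begin{proof}
At a point off $E$, choose an $\om$-unitary frame in which $\om_t$ is diagonal. Its eigenvalues satisfy $a_1,a_2\ge\frac12$. If $\theta^j_{\bar k}$ are the components of $\db\xi$, then
\begin{equation}\label{monotone}
|\db\xi|_t^2\,d\mu_t=\sum_{j,k}a_j\,\frac{a_1a_2}{a_k}\,|\theta^j_{\bar k}|^2\,d\mu\ \ge\ \frac14\,|\db\xi|_\om^2\,d\mu .
\end{equation}
A smooth function on $\tX$, viewed on $X-\{p\}$, is bounded and has gradient $O(1/r)$, so it belongs to $H^1(X)$. This applies to the components $dz^j(\xi)$, and hence $\xi$ is an $H^1$ vector field on $X$. Applying (B) and (A) on the fixed surface $(X,\om)$, and then (\ref{monotone}), we get
\[
\int r^{-2}|\xi|_\om^2\,d\mu\le C\int|\db\xi|_\om^2\,d\mu\le C\int|\db\xi|_t^2\,d\mu_t .
\]
Since $\om_t\asymp\om$ for $r^2\ge t$, it follows that
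\begin{equation}\label{outer}
\int_{r^2\ge t}\lambda^{-2}|\xi|_t^2\,d\mu_t\le C\int|\db\xi|_t^2\,d\mu_t .
\end{equation}

For the remaining region, put $w=z/\sqrt t$. On the fixed compact set $\{|w|\le2\}\subset\tC$ we have $t^{-1}\om_t\asymp\eta_1$. No non-zero holomorphic vector field on $\tC$ has compact support, so (A) applies to this set. Let $\psi(w)$ be a fixed cut-off function supported in it and equal to $1$ for $|w|\le1$. Applying (A) to $\psi\xi$ and scaling back gives
\[
\frac1t\int_{r^2\le t}|\xi|_t^2\,d\mu_t
\le C\int|\db(\psi\xi)|_t^2\,d\mu_t
\le C\int|\db\xi|_t^2\,d\mu_t+\frac Ct\int_{t\le r^2\le4t}|\xi|_t^2\,d\mu_t .
\]
Because $t\le\lambda^2\le5t$ for $r^2\le4t$, the last term is controlled by (\ref{outer}), and the left side dominates the integral still to be estimated.
\end{proof}

\begin{cor}\label{coercive}
Let $q$ be the quadratic form of $(\tX,\om_t)$. Every smooth real function $u$ on $\tX$ satisfies
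\[
\int|\ddb u|_t^2\,d\mu_t\le Cq(u),\qquad \inf_{c\in\mathbb R}\|u-c\|^2_{L^4(X,\om)}\le Cq(u).
\]
\end{cor}

\begin{proof}
Let $\xi$ be the $(1,0)$-gradient of $u$ for $\om_t$, and let $I=\int|\db\xi|_t^2\,d\mu_t$. By (\ref{quad}), (\ref{choice}) and Proposition~\ref{key},
\[
q(u)\ge(1-Ct^{3/4})I\ge I/2 .
\]
By (\ref{boch}), Lemma~\ref{geometry} and Proposition~\ref{key}, $\int|\ddb u|_t^2\,d\mu_t\le CI$. This gives the first inequality. The computation in (\ref{monotone}), without the factor $a_j$, shows that
$|\db u|_\om^2\,d\mu\le2|\db u|_t^2\,d\mu_t=2|\xi|_t^2\,d\mu_t$.
Since $\lambda^2\le2$, Proposition~\ref{key} yields $\|du\|^2_{L^2(X,\om)}\le CI$, and the second inequality follows from (B).
\end{proof}

\subsection{Exact Solutions}\label{solve}

We now pass to the metric $\hat\om=t^{-1}\om_t$, with volume form $d\hat\mu$. In this subsection $\Delta$, $L$, $F$, $Q$ and all unmarked norms refer to $\hat\om$. By Lemma~\ref{geometry}, the estimates (C) are available. In real dimension four, neither $q(u)$ nor $\|\ddb u\|_{L^2}$ changes when the metric is multiplied by a constant. So Corollary~\ref{coercive} still applies, and by density it holds for all $u\in H^6$.

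In particular, the kernel of $L$ consists of the constants. For each real 4-form $\nu\in H^2$ with $\int\nu=0$, the equation $(Lu)\,d\hat\mu=\nu$ therefore has a solution $u\in H^6$, unique up to a constant. Set
\[
G\nu=\ddb u .
\]
Since $[\om_t]$ is admissible, we may apply $G$ to the error term $\nu_0=\rho_t\wedge\hat\om=f_t\,d\mu$.

\begin{propn}\label{inverse}
{\rm (i)} $\|G(\ddb\Psi)\|_{H^4}\le C\|\Psi\|_{H^4}$ for every real $(1,1)$-form $\Psi\in H^4$.

{\rm (ii)} $\|G\nu_0\|_{H^4}\to0$ as $n\to\infty$.
\end{propn}

\begin{proof}
Let $\alpha=G\nu=\ddb u$. Then $\Delta^2\alpha=\ddb\bigl[(\nu+\rho_t\wedge\alpha)/d\hat\mu\bigr]$, so bounded geometry gives
$\|\alpha\|_{H^4}\le C(\|\nu\|_{H^2}+\|\alpha\|_{H^2})$.
By the interpolation inequality in (C), we may replace $\|\alpha\|_{H^2}$ here by $\|\alpha\|_{L^2}$. Corollary~\ref{coercive} then gives
\begin{equation}\label{apriori}
\|G\nu\|_{H^4}\le C\bigl(\|\nu\|_{H^2}+q(u)^{1/2}\bigr),\qquad\text{where }\ q(u)=\int u\,\nu .
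\end{equation}

If $\nu=\ddb\Psi$, then $q(u)=\int\Psi\wedge\ddb u\le C\|\Psi\|_{L^2}\,q(u)^{1/2}$ by Corollary~\ref{coercive}. This proves (i).

If $\nu=\nu_0$, then $q(u)=\int(u-c)f_t\,d\mu$ for every constant $c$. H\"older's inequality, (\ref{choice}) and Corollary~\ref{coercive} give $q(u)^{1/2}\le C/n$. Using (\ref{choice}) again, together with $t\le\lambda^2$ and $d\mu_t\le C\lambda^2r^{-2}d\mu$, we also have
\[
\|\nu_0\|_{H^2}^2=\sum_{k=0}^2t^k\int|\nabla^ks_t|_t^2\,d\mu_t
\le3t^{3/2}\int\lambda^{-4}d\mu_t\le Ct^{1/2}\int r^{-2}d\mu\longrightarrow0 .
\]
Now (ii) follows from (\ref{apriori}).
\end{proof}

\begin{thm}\label{blowup}
Let $X$ be a compact scalar-flat K\"ahler surface with $c_1^{\mathbb R}\ne0$ and no non-zero holomorphic vector field. Then every iterated blow-up of $X$ admits a scalar-flat K\"ahler metric.
\end{thm}

\begin{proof}
The one-point blow-up $\tX$ has $c_1\cdot E=1$. It has no non-zero holomorphic vector field, since such a field would extend from $X-\{p\}$ to $X$ by Hartogs' theorem. By induction, it is thus enough to find a scalar-flat K\"ahler metric on $\tX$.

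Consider the map
\[
\Phi(\alpha)=G\bigl(\nu_0-\ddb Q(\alpha)\bigr)
\]
on the ball $\|\alpha\|_{H^4}\le\delta$ of real $(1,1)$-forms. If $\delta$ is small, independently of $n$, then (C) shows that $\hat\om+\alpha>0$ on this ball. The product estimate in (C), applied to the power series $Q$, also gives
\[
\|Q(\alpha)-Q(\alpha')\|_{H^4}\le C\delta\,\|\alpha-\alpha'\|_{H^4}.
\]
By Proposition~\ref{inverse}(i), we can fix $\delta$, independently of $n$, so that $\Phi$ has Lipschitz constant at most $\frac12$. By Proposition~\ref{inverse}(ii), we can then fix $n$ so that $\|\Phi(0)\|_{H^4}\le\delta/2$. Now $\Phi$ is a contraction of the ball into itself. Its fixed point is of the form $\alpha=\ddb u$, where $u\in H^6$ and
\[
(Lu)\,d\hat\mu=\nu_0-\ddb Q(\alpha).
\]
Identity (\ref{expand}) extends to $u\in H^6$ by continuity, and shows that $\om'=\hat\om+\ddb u$ is scalar-flat.

It remains to see that $u$ is smooth. By Sobolev embedding, $u\in C^{3,1/2}$. The function $F=F(\alpha)\in H^4$ satisfies
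\[
\ddb F\wedge\om'=\rho_t\wedge\om',\qquad(\hat\om+\ddb u)^2=e^F\hat\om^2 .
\]
Suppose that $u\in C^{k,1/2}$ with $k\ge3$. The first equation is linear and elliptic in $F$, with coefficients and right side in $C^{k-2,1/2}$. Hence $F\in C^{k,1/2}$ by Schauder regularity \cite[Theorem~9.19]{GT}. Differentiating the second equation once in local coordinates gives an equation of the same kind for each first derivative of $u$. So $u\in C^{k+1,1/2}$, and smoothness follows by induction.
\end{proof}

\section{Ruled Surfaces}\label{ruled}

\subsection{A Flat Bundle without Vector Fields}

Let $\Sigma$ be a compact curve of genus at least $2$, and let $a_j,b_j$ be standard generators of $\pi_1(\Sigma)$, subject to $\prod[a_j,b_j]=1$. Define a representation $\pi_1(\Sigma)\to{\bf SU}(2)$ by
\[
a_1\mapsto\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
a_2\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix},
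\]
sending the other generators to the identity. Its image is the quaternion group of order $8$. Let $W\to\Sigma$ be the associated flat vector bundle.

\begin{lemma}\label{seed}
The surface $\PP(W)$ satisfies the hypotheses of Theorem~\ref{blowup}.
\end{lemma}

\begin{proof}
It is the quotient of the product of the hyperbolic plane and the unit sphere by a group of holomorphic isometries. The curvatures $-1$ and $+1$ of the factors cancel, so it is scalar-flat K\"ahler. Its first Chern class has degree $2$ on a fiber. Finally, it has an eight-sheeted cover $\Sigma'\times\CP_1$, where $\Sigma'$ has genus at least $2$. The holomorphic vector fields on this product are just those of $\CP_1$, namely $\mathfrak{sl}(2,\mathbb C)$. A field on $\PP(W)$ thus corresponds to a trace-free matrix commuting with both matrices above, and such a matrix is zero.
\end{proof}

\subsection{Scalar-Flat Metrics on Blown-up Ruled Surfaces}

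Any two ruled surfaces over $\Sigma$ are birational, and so have a common iterated blow-up. The classical elementary transformations show that, on one side, distinct points suffice.

\begin{lemma}\label{common}
For any ruled surface $M$ over $\Sigma$, there are distinct points $p_1,\dots,p_m\in M$ such that the blow-up $\tilde M$ of $M$ at these points is an iterated blow-up of $\PP(W)$.
\end{lemma}

\begin{proof}
By definition there is a blow-down $M\to\PP(V)$, which is an isomorphism over the complement of a finite set $B\subset\Sigma$. Choose a line bundle $\mathcal N$ of such high degree that $\mathrm{Hom}(V,W\otimes\mathcal N)$ is generated by its holomorphic sections. A generic section $A$ is invertible over $B$. By Sard's theorem it is also nowhere zero and transverse to the locus of rank-one maps. So $\det A$ has only simple zeros $x_1,\dots,x_m$, none of them in $B$. Let $p_j\in M$ be the point over $x_j$ given by the line $\ker A(x_j)$.

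Away from these fibers, $A$ induces an isomorphism from $\PP(V)$ to $\PP(W)$. Near $x_j$, we have $A=\mathrm{diag}(1,x)$ in suitable frames, where $x$ is a coordinate centered at $x_j$. The induced map $(x,[a:b])\mapsto(x,[a:xb])$ is undefined only at $p_j=(0,[0:1])$, and becomes holomorphic when that point is blown up. We thus obtain a birational morphism $\tilde M\to\PP(W)$. Every birational morphism of smooth projective surfaces is a composition of blow-ups \cite[Theorem~II.11]{Bea}.
\end{proof}

\begin{thm}\label{mainline}
Every ruled surface $M$ over a curve of genus at least $2$ contains distinct points $p_1,\dots,p_m$ such that the blow-up of $M$ at these points, and every further blow-up, admits a scalar-flat K\"ahler metric.
\end{thm}

\begin{proof}
With the points of Lemma~\ref{common}, all these surfaces are iterated blow-ups of $\PP(W)$. Apply Lemma~\ref{seed} and Theorem~\ref{blowup}.
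\end{proof}

\begin{cor}[Main Theorem]
The same conclusion holds for every compact complex surface which has a K\"ahler metric of total scalar curvature zero and whose fundamental group has no Abelian subgroup of finite index.
\end{cor}

\begin{proof}
By Proposition~\ref{yau}, Theorem~\ref{mainline} applies.
\end{proof}

We close with two comments on the position of the points. Neither is used above.

\begin{remark}
The points cannot be arbitrary, however many there are. If $\Sigma\times\CP_1$ is blown up at a non-empty finite subset of $\Sigma\times\{\infty\}$, its holomorphic vector fields are the fields $(a+b\zeta)\,\partial/\partial\zeta$, where $\zeta$ is the affine coordinate on $\CP_1$. This Lie algebra is not reductive, whereas the Matsushima--Lichnerowicz theorem says that it must be if there is a K\"ahler metric of constant scalar curvature.
\end{remark}

\begin{remark}
On the other hand, for each $N\ge m$, a Zariski-general set of $N$ points will do. Take $m$ points in distinct fibers over $\Sigma-B$, and let $V'\subset V$ be the subsheaf of sections whose values in those fibers lie in the chosen lines. As in Lemma~\ref{common}, the resulting blow-up of $M$ is an iterated blow-up of $\PP(V')$. By the Narasimhan--Seshadri theorem \cite{NS}, irreducible flat unitary bundles are stable, and the projectivization of any stable rank-2 bundle is a flat ${\bf PU}(2)$-bundle. For the points of Lemma~\ref{common}, $V'$ is a twist of $W$ and so is stable. Since stability is Zariski-open in families \cite{Mar}, $V'$ is stable for general points. Then $\PP(V')$ is scalar-flat K\"ahler as in Lemma~\ref{seed}. Its holomorphic vector fields are the trace-free endomorphisms of $V'$, and these vanish by stability. So Theorem~\ref{blowup} applies again.
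\end{remark}

\end{document}
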